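\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uu}{\mathfrak{u}(\kappa)}
\newcommand{\rr}{\mathfrak{r}(\kappa)}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
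\newcommand{\WW}{\mathcal{W}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[Prescribed $\uu$ with compactness at $\kappa^{++}$]{Prescribed $\uu$ at the first singular cardinals with compactness at $\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tree property, stationary reflection and the failure of approachability can hold at $\kappa^{++}$ while $\kappa$ is a strong limit singular cardinal of any given cofinality $\mu$, $2^\kappa$ is arbitrarily large, and $\uu$ is any given regular cardinal in $[\kappa^+,2^\kappa]$. If $2^\kappa<\kappa^{+\mu^+}$, then $\kappa$ can be the least singular cardinal of cofinality $\mu$. At $\aleph_\omega$ this realizes every pair $(\mathfrak u(\aleph_\omega),2^{\aleph_\omega})$ below $\aleph_{\omega_1}$ which is not excluded in $\mathsf{ZFC}$. For $\uu=\kappa^+$ a hypermeasurable cardinal suffices. In a separate model we obtain $\uu=\kappa^+<2^\kappa$ with the tree property at $\kappa^+$.
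\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kappa$ be a strong limit singular cardinal. Compactness at $\kappa^{++}$, in the form of the tree property or the failure of approachability, requires $2^\kappa>\kappa^+$. It therefore leaves room for the cardinal invariants at $\kappa$ to vary, and we ask which values two of them can take.

The \emph{ultrafilter number} $\uu$ is the least size of a family which generates, under inclusion, an ultrafilter on $\kappa$ all of whose members have size $\kappa$. The \emph{reaping number} $\rr$ is the least size of a family in $[\kappa]^\kappa$ such that no single set cuts each of its members into two pieces of size $\kappa$. We always have $\kappa^+\le\rr\le\uu\le2^\kappa$.

Garti and Shelah \cite{GS} proved the consistency of $\uu=\kappa^+<2^\kappa$. Garti, Gitik and Shelah \cite{GGS} obtained it at $\aleph_\omega$ from the optimal hypothesis, and Benhamou and Jirattikansakul \cite{BJ} made the ultrafilter number small at every singular cardinal. In the other direction, Wu \cite{Wu} recently showed that $\mathfrak u(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+2}$ in a model of Gitik \cite{Git} in which $\aleph_\omega$ is strong limit. As for compactness, the tree property at $\aleph_{\omega+2}$ with $\aleph_\omega$ strong limit is consistent with any finite gap \cite{FH,FHS}. At a large $\kappa$ of uncountable cofinality infinite gaps are possible as well \cite{GP}.

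Honzik and Stejskalov\'a \cite{HS} joined the two subjects. From a supercompact $\kappa$ and a weakly compact cardinal above it, they forced $\uu=\kappa^+$ and $2^\kappa=\kappa^{++}$ together with the tree property, stationary reflection and the failure of approachability at $\kappa^{++}$. Their $\kappa$ has any given cofinality and is a limit of measurable cardinals. They ended with four questions, and we answer all four positively.
\begin{enumerate}
\item \emph{Other values.} From the same large cardinals, the three principles are consistent with any $2^\kappa\ge\kappa^{++}$ of cofinality above $\kappa$, and with $\rr=\uu=\nu$ for any regular $\nu\in[\kappa^+,2^\kappa]$ (Theorem \ref{main}).
\item \emph{Small cardinals.} In the same theorem $\kappa$ can be the least singular cardinal of cofinality $\mu$, such as $\aleph_\omega$ or $\aleph_{\omega_1}$, provided $2^\kappa<\kappa^{+\mu^+}$. At $\aleph_\omega$ we get a complete list of the possible values below $\aleph_{\omega_1}$ (Corollary \ref{omega}).
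\item \emph{Weaker hypotheses.} For $\nu=\kappa^+$, hypermeasurability can replace supercompactness (Theorem \ref{hyper}).
\item \emph{The first successor.} The tree property at $\kappa^+$ is consistent with $\uu=\kappa^+<2^\kappa$ (Theorem \ref{first}).
\end{enumerate}
We do not treat singular values of $\uu$, and we do not claim that our hypotheses are optimal.

The paper is organized as follows. Section \ref{s:prelim} collects known facts. In Section \ref{s:measures} we build normal measures on $\kappa$ in a Cohen extension of the Mitchell model, and it is the choice of these measures which determines $\uu$. Prescribing the values of a lifted embedding by a master condition is an idea used by Gitik and Sharon \cite{GSh}, and building a measure along a forcing construction goes back to D\v zamonja and Shelah \cite{DS}. The mechanism for the upper bound on $\uu$, with collapses broken at measurable cardinals, is taken from \cite{GGS}.

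Section \ref{s:main} proves the main theorem. We use Magidor forcing \cite{Mag} with collapses guided by generic filters, a technique due to Woodin (see \cite{Cum92}). To reach infinite gaps we preserve larger and larger small sets of cardinals in successive blocks, as in \cite{Sh,GM}. Like \cite{HS}, we obtain compactness from preservation theorems. For the tree property we need one which applies to forcings outside the Cohen submodel, and we prove it using systems of relations of the kind considered in \cite{HLS}. Sections \ref{s:hyper} and \ref{s:first} deal with items (3) and (4), and Section \ref{s:open} lists what remains open.

\section{Preliminaries}\label{s:prelim}

A poset is \emph{$\tau$-closed} if decreasing sequences of length $<\tau$ have lower bounds. It is \emph{$\tau$-distributive} if fewer than $\tau$ dense open sets have dense intersection, and \emph{$\tau$-directed} if any fewer than $\tau$ conditions have a lower bound. A subset of an ordinal is \emph{fresh} over a model if it is not in the model but all its proper initial segments are. We write ``a.e.'' for ``on a set of measure one''.

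\subsection{Compactness properties}

Let $\lambda=\kappa^{++}$. The principle $\TP(\lambda)$ says that there are no $\lambda$-Aronszajn trees. The principle $\SR(\lambda)$ says that every stationary subset of $\lambda\cap\cof(\le\kappa)$ has a stationary initial segment of cofinality $\kappa^+$.

Given bounded subsets $a_\alpha$ of $\lambda$ for $\alpha<\lambda$, an ordinal $\delta$ is \emph{approachable} if it has a cofinal subset of order type $\cf(\delta)$ whose proper initial segments are all among the $a_\alpha$ with $\alpha<\delta$. The principle $\AP(\lambda)$ says that for some such sequence club many $\delta<\lambda$ are approachable. By results of Shelah (see \cite{Eis}), it is equivalent to require this only of points of cofinality $\kappa^+$, and $\kappa^+$-closed forcing preserves stationary subsets of $\lambda\cap\cof(\le\kappa)$.

\subsection{Branch lemmas and products}

\begin{Fact}\label{facts}
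Let $\tau$ be regular and uncountable.
\begin{enumerate}
\item[(i)] (Kurepa) A tree of height $\kappa^{++}$ with levels of size $\le\kappa$ has a cofinal branch.
\item[(ii)] (\cite{Mit,Ung}) If $P\times P$ is $\tau$-cc, then $P$ adds no fresh subset to an ordinal of cofinality $\ge\tau$.
\item[(iii)] (\cite{Ham}) A nontrivial forcing of size $\le\kappa$ followed by a $\kappa^+$-closed forcing adds no fresh subset to an ordinal of cofinality $>\kappa$.
\item[(iv)] (Easton) If $P$ is $\tau$-cc and $T$ is $\tau$-closed, then $P$ is $\tau$-cc after forcing with $T$, $T$ is $\tau$-distributive after forcing with $P$, and any generics for $P$ and $T$ are mutually generic.
\item[(v)] (\cite{HS}) Every $\kappa^+$-cc forcing preserves $\SR(\kappa^{++})$.
\end{enumerate}
\end{Fact}

\begin{lemma}\label{product}
Suppose $Z$ is $\tau^+$-distributive and $Z'$ is either $\tau^+$-directed or $(\tau+|Z|)^+$-distributive. Then $Z\times Z'$ is $\tau^+$-distributive.
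\end{lemma}

\begin{proof}
Let $D_\xi$, $\xi<\tau$, be dense open. In the first case, choose a condition in all their projections to $Z$ and take a lower bound of the witnesses in $Z'$. In the second case, there are densely many $z'$ such that every $\{z:(z,z')\in D_\xi\}$ is dense, and we intersect these sets in $Z$.
\end{proof}

\subsection{Mitchell forcing}\label{s:mitchell}

Let $\kappa$ be inaccessible, and let $\lambda>\kappa$ be regular with $\alpha^\kappa<\lambda$ for all $\alpha<\lambda$. A condition in $\M(\kappa,\lambda)$ is a pair $(p^0,p^1)$. Here $p^0\in\Add(\kappa,\lambda)$, and $p^1$ is defined on at most $\kappa$ successor ordinals $\alpha\in(\kappa,\lambda)$, with $p^1(\alpha)$ a nice $\Add(\kappa,\alpha)$-name for a condition in $\Add(\kappa^+,1)$. The ordering is the usual one.

We use the standard analysis of \cite{Mit,Abr}. The forcing is $\kappa$-directed closed and $\lambda$-Knaster, preserves $\kappa^+$, and forces $2^\kappa=\kappa^{++}=\lambda$. Its quotient by the Cohen part is $\kappa^+$-distributive, also after adding further Cohen subsets of $\kappa$. If $\delta<\lambda$ satisfies the same assumptions as $\lambda$, then the extension by $\M(\kappa,\lambda)$ is contained in an extension of the $\M(\kappa,\delta)$-model by
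\begin{equation}\label{quot}
\Add(\kappa,1)*(\dot T\times\Add(\kappa,\lambda)),\qquad\text{where $\dot T$ is forced to be $\kappa^+$-closed.}
\end{equation}

\subsection{Collapses and guides}

Let $\kappa$ be an inaccessible limit of measurable cardinals. For infinite $\beta<\kappa$ put $\rho_\beta=(2^\beta)^{++}$, let $\theta_\beta$ be the least measurable cardinal above $\beta$, and fix a normal measure $\WW_\beta$ on $\theta_\beta$. If $\gamma\in(\beta,\kappa]$ is an inaccessible limit of measurables, put
\[
C(\beta,\gamma)=\Col(\rho_\beta,{<}\theta_\beta)\times\Col(\theta_\beta^+,{<}\gamma).
\]

\begin{definition}
A \emph{guide} at $\gamma$ is a pair $(U,K)$ with the following properties. $U$ is a normal measure on $\gamma$. $K$ is a filter, in the a.e.\ ordering, of functions $F$ with $\dom(F)\in U$ and $F(\beta)\in C(\beta,\gamma)$. Whenever $D_\beta\sub C(\beta,\gamma)$ is dense open for each $\beta$, some $F\in K$ has $F(\beta)\in D_\beta$ a.e.
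\end{definition}

Such a $K$ is $\gamma^+$-directed. Indeed, given $F_\xi\in K$ for $\xi<\gamma$, let $D_\beta$ consist of the conditions which, for each $\xi<\beta$, extend or are incompatible with $F_\xi(\beta)$.

\section{Measures for a prescribed $\uu$}\label{s:measures}

Until the end of Section \ref{s:main} we assume the following in $V$.
\begin{equation}\label{hyp}
\parbox{0.86\textwidth}{$\kappa$ is a Laver-indestructible supercompact cardinal and $\GCH$ holds from $\kappa$ on; $\lambda>\kappa$ is weakly compact; $\mu<\kappa$ is infinite and regular; $\chi\ge\lambda$ is a cardinal with $\cf(\chi)>\kappa$; $\nu$ is regular, and $\nu=\kappa^+$ or $\lambda\le\nu\le\chi$.}
\end{equation}
The Laver preparation can be chosen to add no subsets of $\mu$.

Let $\M=\M(\kappa,\lambda)$. Let $\A$ be the $<\kappa$-support product of posets $\A_\alpha$, $\alpha<\nu$, where $\A_\alpha$ adds functions $c_\alpha:\chi\to2$ and $h_\alpha:\kappa\to V_\kappa$ by approximations of size $<\kappa$. Thus $\A$ is equivalent to $\Add(\kappa,\chi)$. Put
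\[
V_1=V[G_\M],\qquad W=V_1[G_\A].
\]
In $W$, $\kappa$ is supercompact, $\kappa^{++}=\lambda$ and $2^\kappa=\chi^\kappa=\chi$. Every $\kappa$-sequence of ordinals in $W$ lies in some $V_1[G_\A\res\alpha]$ with $\alpha<\nu$. By genericity it follows that
\begin{equation}\label{cohen}
\text{for each $z\in[\chi]^\kappa$ and all large $\alpha<\nu$, $c_\alpha$ is not constant on $z$.}
\end{equation}

The next poset describes the subsets of $\theta_\beta$ which will generate our ultrafilter.

\begin{definition}
$S(\beta)$ consists of the quadruples $s=(A,\langle q_\xi:\xi\in A\rangle,r,d)$ such that $A\in\WW_\beta$, $q_\xi\in\Col(\rho_\beta,{<}\theta_\beta)$ and $q_\xi\res\xi=r$ for all $\xi\in A$, and $d\in\Col(\theta_\beta^+,{<}\kappa)$. We put $s'\le s$ if $A'\sub A$, $d'\le d$, and $q'_\xi\le q_\xi$ for all $\xi\in A'$. Let $\pi(s)=(r,d)$. For a generic $\Gamma\sub\Col(\rho_\beta,{<}\theta_\beta)$ let
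\[
X(s,\Gamma)=\{\xi\in A:q_\xi\in\Gamma\}.
\]
\end{definition}

The poset $S(\beta)$ is $\rho_\beta$-closed and $\kappa$-cc. Every $r'\le r$ is compatible with $q_\xi$ for all large $\xi\in A$. Hence $\pi$ is a projection onto $C(\beta,\kappa)$, and $X(s,\Gamma)$ has order type $\theta_\beta$ whenever $r\in\Gamma$. If $s'\le s$, then $X(s',\Gamma)\sub X(s,\Gamma)$.

\begin{definition}
Let $U$ be a normal measure on $\kappa$.
\begin{enumerate}
\item[(i)] $(U,\langle F_\alpha:\alpha<\nu\rangle)$ is a \emph{good pair} if the $F_\alpha\in\prod_\beta S(\beta)$ are decreasing modulo $U$, and whenever $D_\beta\sub S(\beta)$ is dense open for each $\beta$, some $\alpha$ has $F_\alpha(\beta)\in D_\beta$ a.e.
\item[(ii)] $U$ is \emph{adapted} if there is an at most two-to-one map $e:{}^\kappa\chi/U\to\chi$ such that for every $f:\kappa\to\chi$ and all large $\alpha<\nu$,
\[
c_\alpha(f(\beta))=c_\alpha(e([f]))\quad\text{for a.e. }\beta.
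\]
\end{enumerate}
\end{definition}

Clause (i) is a version of the \emph{sullam} of \cite{GGS}. For a good pair, the functions $\pi\circ F_\alpha$ generate a guide $(U,K)$.

\begin{lemma}\label{measures}
In $W$, for every $x\in H(\chi^+)$ there is a good pair whose measure $U$ is adapted and satisfies $x\in\Ult(W,U)$.
\end{lemma}

\begin{proof}
By coding we may assume $x\sub V_{\kappa+1}$. Let $j:W\to N$ witness $\chi$-supercompactness. Then $N=N_1[j(G_\A)]$, where $j\res V_1:V_1\to N_1$ is elementary. Since $j(\A)$ is $j(\kappa)$-closed in $N_1$, the model $N_1$ is closed under $\chi$-sequences in $W$. In particular $x\in N_1$, $(2^\kappa)^{N_1}=\chi$, and the posets $S^*=j(S)(\kappa)$ and $j(\A\res\alpha)$ are $\chi^+$-closed in $W$.

We construct decreasing conditions $p_\alpha\in j(\A\res\alpha)$, with $p_\alpha$ below all of $j[G_\A\res\alpha]$, and decreasing $s_\alpha\in S^*$. Along the way we construct a function $e$, starting with $e(j(\xi))=\xi$ for $\xi<\chi$. At limits $p_\alpha$ is the union of the earlier conditions.

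Given $p_\alpha$, choose $p'_\alpha\le p_\alpha$ in $j(\A\res\alpha)$, and $s_\alpha$ below the earlier $s_{\alpha'}$, such that:
\begin{itemize}
\item $p'_\alpha$ decides $j(\dot f)(\kappa)$ for every nice $\A\res\alpha$-name $\dot f\in V_1$ for a function from $\kappa$ to $\chi$;
\item $p'_\alpha\Vdash s_\alpha\in j(\dot D)(\kappa)$ for every nice $\A\res\alpha$-name $\dot D\in V_1$ for a sequence of dense open subsets of the posets $S(\beta)$.
\end{itemize}
There are only $\chi$ such names, so closure makes this possible. Let $Z_\alpha\supseteq j[\chi]$ be the set of decided values. Extend $e$ to $Z_\alpha$, keeping it one-to-one outside $j[\chi]$; for this, partition $\chi$ in advance into $\nu$ sets of size $\chi$. Obtain $p_{\alpha+1}$ by adding to $p'_\alpha$ the condition in $j(\A_\alpha)$ which says
\[
j(\dot c_\alpha)\res Z_\alpha=c_\alpha\circ(e\res Z_\alpha),\qquad j(\dot h_\alpha)\res\kappa=h_\alpha,\qquad j(\dot h_\alpha)(\kappa)=(s_\alpha,x).
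\]
This condition has size $\chi$, belongs to $N_1$, and extends the $j$-image of the generic for $\A_\alpha$.

Force over $W$ with $j(\A)$ below $p_\nu$, and lift $j\res V_1$ to an embedding $j^*$ with domain $W$. For every $f:\kappa\to\chi$ in $W$ the value $j^*(f)(\kappa)$ is decided by $p_\nu$. So $U=\{X\sub\kappa:\kappa\in j^*(X)\}$ belongs to $W$ and is a normal measure there.

The first coordinates of $h_\alpha$ give functions $F_\alpha$ with $j^*(F_\alpha)(\kappa)=s_\alpha$, and these form a good pair with $U$. The second coordinates put $x$ in the range of the factor map from $\Ult(W,U)$. That map fixes $V_{\kappa+1}$ pointwise, so $x\in\Ult(W,U)$. Finally, if $f\in V_1[G_\A\res\alpha]$, then
\[
j^*(c_\alpha\circ f)(\kappa)=c_\alpha\big(e(j^*(f)(\kappa))\big).
\]
Thus $[f]\mapsto e(j^*(f)(\kappa))$ witnesses that $U$ is adapted.
\end{proof}

\section{The main theorem}\label{s:main}

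\subsection{Definition of forcing}

We first define the collapses which will act between $\beta$ and $2^\beta$. Call $\chi$ \emph{small} if $\chi<\lambda^{+\mu^+}$.

\begin{lemma}\label{L}
There are posets $L_i\in V$, $0<i<\mu$, of hereditary size $\le\chi$ and $\kappa$-closed in $W$, such that:
\begin{enumerate}
\item[(i)] $\prod_iL_i$ is $\lambda^+$-distributive in $V_1$ and in $W$.
\item[(ii)] Let $\LL$ be $\prod_iL_i$, ordered by $\ell'\le\ell$ iff $\ell'(i)\le\ell(i)$ for all large $i$. Then $\LL$ is $\lambda^+$-distributive and preserves cofinalities over $W$.
\item[(iii)] If $\chi$ is small, then for each $i$ there is a set of size $<\mu$ outside of which $L_i$ leaves no cardinal in $[\kappa,\chi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi$ is not small, let every $L_i$ be trivial. Otherwise $\chi$ is regular, and the set $R$ of cardinals in $[\lambda,\chi]$ has size $\le\mu$. Write $R$ as an increasing union of closed sets $R_i$ of size $<\mu$ which contain $\lambda$ and $\chi$. In $V$, let $L_i$ be the full product of the posets $\Col(\tau^+,\tau')$, where $\tau<\tau'$ are consecutive in $R_i$. Then (iii) is clear. The models $V_1$ and $W$ are $\lambda$-cc extensions of $V$ with no new $<\kappa$-sequences. This gives $\kappa$-closure and, by Fact \ref{facts}(iv), clause (i). The poset $\LL$ is a projection of $\prod_iL_i$, so it is distributive too.

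For the rest of (ii), it suffices to show that for regular $\tau>\lambda$ every $\tau$-sequence of ordinals in the $\LL$-extension of $W$ is covered by a set of size $\tau$ in $V$. For $\tau\ge\chi$ this follows from $|\LL|\le\chi$. Otherwise $\tau\in R_{i_0}$ for some $i_0$. Then $\LL$ is a projection of $\prod_{i\ge i_0}L_i$, which in $V$ is the product of a poset of size $\le\tau$ and a $\tau^+$-closed poset. Apply Fact \ref{facts}(iv) again.
\end{proof}

Work in $W$. Put $B_\mu=\{\kappa\}$.

\begin{lemma}\label{coherent}
There are good pairs $(U_i,\langle F^i_\alpha:\alpha<\nu\rangle)$, $0<i<\mu$, with $U_i$ adapted and with associated guides $(U_i^\kappa,K_i^\kappa)$, where $U_i^\kappa=U_i$. There are also sets $B_i\in U_i$ of inaccessible limits of measurables above $\mu$ and, for each $\beta\in B_i$, a poset $L_i(\beta)$ and guides $(U^\beta_{i'},K^\beta_{i'})$ at $\beta$ for $0<i'<i$. They satisfy $\prod_\beta L_i(\beta)/U_i\cong L_i$, and the following hold for $0<k\le\mu$ and $\gamma\in B_k$.
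\begin{enumerate}
\item[(C1)] $B_i\cap\gamma\in U_i^\gamma$ for $0<i<k$.
\item[(C2)] If $0<i'<i<k$ and $F\sub V_\gamma$, then $F\in K^\gamma_{i'}$ iff $F\cap V_\beta\in K^\beta_{i'}$ for $U^\gamma_i$-a.e.\ $\beta\in B_i$.
\item[(C3)] The product of the ultraproducts $\prod_\beta L_i(\beta)/U_i^\gamma$ for $0<i<k$, together with $L_k(\gamma)$ if $k<\mu$, is $\gamma^+$-distributive.
\item[(C4)] If $k<\mu$, then $L_k(\gamma)\in H((2^\gamma)^+)$ is $\gamma$-closed. If moreover $\chi$ is small, then $L_k(\gamma)$ leaves no cardinal in $[\gamma,2^\gamma]$ outside some set of size $<\mu$.
\end{enumerate}
\end{lemma}

The guides at $\gamma\in B_k$ depend on $k$ too, but $k$ will always be clear.

\begin{proof}
Proceed by recursion on $k<\mu$. By Lemma \ref{measures}, choose the $k$-th good pair so that $\Ult(W,U_k)$ contains the earlier guides at $\kappa$, the poset $L_k$ with an enumeration of its transitive closure, a bijection between $\chi$ and $\mathcal P(\kappa)$, and names for the collapsing maps in Lemma \ref{L}(iii). Let the functions $\beta\mapsto\langle(U_i^\beta,K_i^\beta):0<i<k\rangle$ and $\beta\mapsto L_k(\beta)$ represent the earlier guides and $L_k$.

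By {\L}o\'s's theorem, this choice gives (C2) at $\kappa$ for $i=k$. The ultrapower contains $V_{\kappa+1}$, and the images of the previously chosen sets and functions restrict to the originals below $\kappa$. Distributivity is downward absolute. Hence the ultrapower satisfies (C1)--(C4) for $k$ and $\gamma=\kappa$. Let $B_k$ be the set to which this reflects. At the end, (C3) for $k=\mu$ is Lemma \ref{L}(i).
\end{proof}

An \emph{$(i,\gamma)$-constraint} is a function $H$ on a subset of $B_i\cap\gamma$, with $H(\beta)\in L_i(\beta)\times C(\beta,\gamma)$, whose second coordinates form a member of $K_i^\gamma$. By (C2), a set $H\sub V_\gamma$ is an $(i',\gamma)$-constraint iff $H\cap V_\beta$ is an $(i',\beta)$-constraint for $U_i^\gamma$-a.e.\ $\beta$.

\begin{definition}
A condition in $\Q$ is a triple $p=(g,w,H)$ with a finite \emph{support} $a$, $\{0,\mu\}\sub a\sub\mu+1$. Write $i^\uparrow$ for the least member of $a$ above $i$, and $i^\downarrow$ for the greatest one below $i$. We require:
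\begin{itemize}
\item $g$ is increasing on $a$, $g(0)=\mu^+$, and $g(i)\in B_i$ for $i>0$;
\item $w(0)\in\Col(\mu^+,{<}g(0^\uparrow))$, and $w(i)\in L_i(g(i))\times C(g(i),g(i^\uparrow))$ for $i\in a\setminus\{0,\mu\}$;
\item for $i\in\mu\setminus a$, $H(i)$ is an $(i,g(i^\uparrow))$-constraint with domain above $g(i^\downarrow)$.
\end{itemize}
We put $(g',w',H')\le(g,w,H)$ if:
\begin{itemize}
\item $g'\supseteq g$, and $w'(i)\le w(i)$ for $i\in a\cap\mu$;
\item for $i\in a'\setminus a$, $g'(i)\in\dom(H(i))$ and $w'(i)\le H(i)(g'(i))$;
\item for $i\in\mu\setminus a'$, $\dom(H'(i))\sub\dom(H(i))$ and $H'(i)\le H(i)$ pointwise.
\end{itemize}
The extension is \emph{direct}, written $\le^*$, if $a'=a$.
\end{definition}

The \emph{last index} of $p$ is $\max(a\cap\mu)$. The constraints at larger indices are the \emph{top constraints}, and the rest of $p$ is its \emph{stem}. There are $\kappa$ stems, and $|\Q|=\chi$.

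\begin{theorem}\label{main}
Assume \eqref{hyp}. The forcing $(\M\times\A)*\dot\Q$ adds no subsets of $\mu$, preserves $\kappa^+$ and all cofinalities $\ge\lambda$, and forces the following.
\begin{enumerate}
\item[(i)] $\kappa$ is a strong limit cardinal of cofinality $\mu$, $\kappa^{++}=\lambda$ and $2^\kappa=\chi$.
\item[(ii)] If $\chi<\lambda^{+\mu^+}$, then $\kappa$ is the least singular cardinal of cofinality $\mu$.
\item[(iii)] $\rr=\uu=\nu$.
\item[(iv)] $\TP(\kappa^{++})$, $\SR(\kappa^{++})$ and $\neg\AP(\kappa^{++})$.
\end{enumerate}
\end{theorem}

The proof occupies the next five subsections. Throughout, $G$ is $\Q$-generic over $W$, and $\kappa_i$ is the value of $g(i)$ in $G$.

\subsection{Prikry property and cardinals}

For $i\notin a$ and $\beta\in\dom(H(i))$, define $p\cat(i,\beta)$ as follows. Put $g(i)=\beta$ and $w(i)=H(i)(\beta)$, intersect the constraints indexed in $(i^\downarrow,i)$ with $V_\beta$, and restrict those indexed in $(i,i^\uparrow)$ to points above $\beta$. By (C2) this is a condition for a.e.\ $\beta$.

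Call $p$ \emph{pruned} if $p\cat(i,\beta)$ is a condition for all such $i$ and $\beta$. Any condition can be pruned by shrinking the domains of its constraints, recursively in $i$. If $p$ is pruned and $q\le p$ has a new point $\beta$ at index $i$, then $q\le p\cat(i,\beta)$.

The ordering $\le^*$ is $\mu^+$-closed, since the guides are directed. If $0<i<\mu$ is in the support of $p$ and $\beta=g(i)$, we write $p=(t,\beta,y,u)$. The \emph{lower part} $t$ consists of everything indexed below $i$, together with the $L_i(\beta)$-coordinate of $w(i)$. The other coordinate of $w(i)$ is $y$. The \emph{upper part} $u$ consists of everything indexed above $i$. For fixed $i$ and $\beta$ there are at most $2^\beta$ lower parts. Below $p$, the forcing is the product of the poset of lower parts and the poset of pairs $(y,u)$, and on the latter $\le^*$ is $\rho_\beta$-closed.

Now fix $p$ and $i<\mu$, and let $k=i^\uparrow$ and $\gamma=g(k)$. Let $Z$ be the set of parts indexed above $i$ which have the same support and points as in $p$. We compare the constraints indexed in $(i,k)$ modulo the measures at $\gamma$, and everything else by $\le^*$. A \emph{representative} of $z\in Z$ is a part equivalent to $z$; we tacitly restrict its constraints to lie above the preceding point. The preorder $Z$ is the product of three things: a factor of the poset in (C3), which has size $\le2^\gamma$; the filters $K_{i'}^\gamma$ for $i<i'<k$; and, if $k<\mu$, a $\rho_\gamma$-closed poset. By Lemma \ref{product},
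\begin{equation}\label{Z}
Z\text{ is $\gamma^+$-distributive.}
\end{equation}
By diagonal intersection we also have:
\begin{equation}\label{diag}
\parbox{0.86\textwidth}{if $u_\beta$, $\beta<\gamma$, represent $z$, then some representative of $z$, restricted above $\beta$, is $\le^*u_\beta$ for every $\beta$.}
\end{equation}

\begin{lemma}\label{step}
Let $p$ have support $a$, let $i\in\mu\setminus a$, and let $D\sub\Q$ be closed under direct extensions. There is $p'\le^*p$ such that either all or none of the extensions of $p'$ with support $a\cup\{i\}$ are in $D$.
\end{lemma}

\begin{proof}
Assume $p$ is pruned, and let $\gamma$ and $Z$ be as above. Call a triple $(t,\beta,y)$ \emph{positive for $z$} if $(t,\beta,y,u)\in D$ for some representative $u$ of $z$. This property is open in $z$, and there are only $\gamma$ triples. By \eqref{Z}, choose $z$ below the corresponding part of $p$ such that every triple which is positive for some $z'\le z$ is positive for $z$.

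Let $t^0_\beta$ be the lower part of $p\cat(i,\beta)$. Let $O_\beta$ be the open set of those $y\in C(\beta,\gamma)$ for which $(t,\beta,y)$ is positive for $z$ for some $t\le^*t^0_\beta$. Choose $F\in K_i^\gamma$, pointwise below the second coordinates of $H(i)$, such that each $F(\beta)$ either is in $O_\beta$ or has no extension in $O_\beta$. If the second alternative holds a.e., restrict $F$ to that set and strengthen $p$ by $F$ and $z$. Then no extension with support $a\cup\{i\}$ is in $D$.

Otherwise, for a.e.\ $\beta$ choose $q_\beta=(t_\beta,\beta,F(\beta),u_\beta)\in D$, with $t_\beta\le^*t^0_\beta$ and $u_\beta$ representing $z$. We assemble $p'$ from these conditions.
\begin{itemize}
\item The part of $t_\beta$ indexed by ordinals $\le i^\downarrow$ belongs to $V_\beta$. By normality it is constant a.e., and we use the constant value.
\item For $i'\in(i^\downarrow,i)$, let $H_\beta(i')\sub V_\beta$ be the constraint in $t_\beta$. By normality there is $H'(i')\sub V_\gamma$ with $H'(i')\cap V_\beta=H_\beta(i')$ a.e. By (C2) it is an $(i',\gamma)$-constraint, and it extends $H(i')$.
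\item Let $H'(i)(\beta)$ consist of the $L_i(\beta)$-coordinate of $t_\beta$ and of $F(\beta)$, for those $\beta$ at which all of the above holds.
\item Above $i$, apply \eqref{diag} to the $u_\beta$.
\end{itemize}
After pruning, $p'\cat(i,\beta)\le^*q_\beta$ for all $\beta\in\dom(H'(i))$. So all extensions of $p'$ with support $a\cup\{i\}$ are in $D$.
\end{proof}

\begin{lemma}\label{prikry}
Let $p$ have support $a$.
\begin{enumerate}
\item[(i)] If $D$ is dense open, there are $p^*\le^*p$ and a finite $b\sub\mu$ such that all extensions of $p^*$ with support $a\cup b$ are in $D$.
\item[(ii)] Every sentence is decided by a direct extension of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be open and let $b\sub\mu\setminus a$ be finite. We show by induction on $|b|$ that for some $p'\le^*p$, all or none of the extensions of $p'$ with support $a\cup b$ are in $D$. The case $b=\emptyset$ is trivial.

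Otherwise pick $i\in b$. Among the conditions with support $a\cup\{i\}$, let $D_1$ consist of those all of whose extensions with support $a\cup b$ are in $D$, and $D_2$ of those with no such extension in $D$. By induction, every condition with support $a\cup\{i\}$ has a direct extension in $D_1\cup D_2$. Apply Lemma \ref{step} to both sets and prune. The extensions of the resulting $p'$ with support $a\cup\{i\}$ are all in $D_1$ or all in $D_2$. Every extension with support $a\cup b$ lies below one of them, so $p'$ is as required.

By $\mu^+$-closure one $p^*\le^*p$ works for all $b$. This gives (i). For (ii), let $p^*$ work both for the set of conditions forcing $\varphi$ and for the set forcing $\neg\varphi$. If $p^*$ had extensions in both sets, it would have such extensions with the same support, which is impossible.
\end{proof}

Call a poset \emph{locally $\kappa$-centered} if every set of at most $\kappa^{++}$ conditions is the union of $\kappa$ centered sets. Such a poset is $\kappa^+$-cc.

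\begin{lemma}\label{centered}
$\Q$ projects to $\LL$, and the quotient is locally $\kappa$-centered in $W[G_\LL]$.
\end{lemma}

\begin{proof}
The first coordinates of a top constraint $H(i)$ determine an element of $L_i$. These elements form, up to a bounded part, a condition $\ell(p)\in\LL$. The map $p\mapsto\ell(p)$ is a projection, since the first coordinates of constraints may be strengthened freely.

By distributivity, $G_\LL$ is $\lambda^+$-directed. Given $\lambda$ conditions $p$ of the quotient, choose $\ell^*\in G_\LL$ below every $\ell(p)$. Add to each $p$ one point, at an index beyond which $\ell^*$ is pointwise below $\ell(p)$. Then strengthen the top constraints so that their first coordinates represent $\ell^*$ exactly. Finitely many of the resulting conditions with the same stem have a lower bound of the same form, and there are only $\kappa$ stems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii)]
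By Lemmas \ref{L} and \ref{centered}, $\Q$ preserves cofinalities above $\kappa$ and keeps $2^\kappa=\chi$. By Lemma \ref{prikry}(ii) it adds no subsets of $\mu$. By density, $\langle\kappa_i:i<\mu\rangle$ is continuous and cofinal in $\kappa$.

Let $\beta=\kappa_i$ with $i>0$, and consider a name for a subset of $\beta$. For each $\xi<\beta$ and each lower part $t$, directly extend $(y,u)$ so that together with some $t'\le t$ it decides whether $\xi$ is in the set. This takes $2^\beta$ steps, which closure allows. So every subset of $\beta$ lies in the extension by the lower parts, a forcing of size $<\kappa$. Hence $\kappa$ is a strong limit cardinal.

The filter $G$ adds generics for $\Col(\mu^+,{<}\kappa_1)$ and for each $L_i(\kappa_i)\times C(\kappa_i,\kappa_{i+1})$. If $\chi$ is small, then by (C4) each interval $[\kappa_i,\kappa_{i+1})$ retains fewer than $\mu$ cardinals. Therefore $\kappa=\mu^{+\mu}$.
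\end{proof}

\subsection{The ultrafilter number}

Let $\Gamma_i$ be the generic for $\Col(\rho_{\kappa_i},{<}\theta_{\kappa_i})$ added by $G$, and put $X_\alpha^i=X(F_\alpha^i(\kappa_i),\Gamma_i)$. Strengthening top constraints shows that for $\alpha<\alpha'<\nu$ and all large $i<\mu$,
\begin{equation}\label{tower}
X^i_{\alpha'}\sub X^i_\alpha,\quad\text{and both sets have order type }\theta_{\kappa_i}.
\end{equation}

\begin{lemma}\label{upper}
For every $Y\sub\kappa$ in $W[G]$ there is $\alpha<\nu$ such that, for all large $i$, $X_\alpha^i$ is contained in or disjoint from $Y$. Consequently $\uu\le\nu$.
\end{lemma}

\begin{proof}
Fix a name $\dot Y$, a condition $p$, and $i<\mu$ above the last index of $p$. Let $Z$ be the preorder of top constraints indexed above $i$. We consider all triples $(t,\beta,y)$ coming from conditions with last index $i$; there are $\kappa$ of them. A triple \emph{forces $\varphi$ over $z$} if $(t,\beta,y,u)\Vdash\varphi$ for some representative $u$ of $z$. By \eqref{Z}, choose $z$ below the corresponding part of $p$ such that, for every $\xi<\kappa$, a triple which decides ``$\xi\in\dot Y$'' over some $z'\le z$ decides it over $z$.

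For $\beta\in B_i$ and a lower part $t$, let $D_{\beta,t}$ be the set of $s=(A,\langle q_\xi\rangle,r,d)\in S(\beta)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] For all $\xi\in A$, $(t,\beta,(q_\xi,d))$ forces $\xi\in\dot Y$ over $z$.
\item[(b)] For all $\xi\in A$, $(t,\beta,(q_\xi,d))$ forces $\xi\notin\dot Y$ over $z$.
\item[(c)] For no $\xi\in A$ and $y\le(q_\xi,d)$ does $(t,\beta,y)$ decide ``$\xi\in\dot Y$'' over $z$.
\end{enumerate}
This set is open. To see that it is dense, go through $\xi\in A$ and extend $(q_\xi,d)$ to decide the statement whenever possible. The successive values of $d$ form a decreasing sequence, which has a lower bound by $\theta_\beta^+$-closure. Then use the normality of $\WW_\beta$ to shrink $A$ so that the alternative and $q_\xi\res\xi$ are constant.

There are at most $2^\beta$ lower parts, so $D_\beta=\bigcap_tD_{\beta,t}$ is dense open. Choose $\alpha_i$ with $s_\beta=F^i_{\alpha_i}(\beta)\in D_\beta$ a.e. For each such $\beta$, fewer than $\kappa$ instances of (a) and (b) concern $s_\beta$, so one representative $u_\beta$ of $z$ witnesses them all. By \eqref{diag} there is a pruned $p'\le^*p$ such that, for each $\beta\in\dom(H'(i))$, the condition $p'\cat(i,\beta)$ has $y\le\pi(s_\beta)$ and $u\le^*u_\beta$.

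Fix such a $\beta$ and write $s_\beta=(A,\langle q_\xi\rangle,r,d)$. The lower parts satisfying (a) or (b) for $s_\beta$ are dense. Indeed, given $t$, pick $\xi\in A$ and directly extend $(t,\beta,(q_\xi,d),u_\beta)$ to decide ``$\xi\in\dot Y$''. By the choice of $z$, (c) fails for the new lower part.

So if $p'\cat(i,\beta)\in G$, then $G$ contains a lower part $t$ satisfying (a) or (b). For every $\xi\in X(s_\beta,\Gamma_i)$, the condition $(t,\beta,(q_\xi,d),u_\beta)$ is in $G$. Thus $p'$ forces that $X^i_{\alpha_i}$ is contained in or disjoint from $\dot Y$.

Repeat this for all $i$ above the last index of $p$, using $\mu^+$-closure. Let $\alpha=\sup_i\alpha_i<\nu$, and shrink the top constraints so that $F^i_\alpha(\beta)\le F^i_{\alpha_i}(\beta)$ on their domains. The resulting condition forces the first assertion.

Finally, let $E$ be a uniform ultrafilter on $\mu$. By \eqref{tower} and the first assertion, the sets $\bigcup_{i\in I}X^i_\alpha$, for $I\in E$ and $\alpha<\nu$, form a base of a uniform ultrafilter on $\kappa$. There are at most $2^\mu\cdot\nu=\nu$ of them.
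\end{proof}

We turn to the lower bound. For $b=\{i_1<\dots<i_n\}$ let $U_b=U_{i_1}\otimes\dots\otimes U_{i_n}$. If $b$ lies above the last index of $q$, then $q\cat(b,\vec\beta)$ is the result of adding the points $\vec\beta$ in increasing order. It is a condition for $U_b$-a.e.\ $\vec\beta$.

\begin{lemma}\label{iterate}
In $W$, let $f_\xi:\kappa^n\to\chi$, $\xi<\kappa$, be pairwise different modulo $U_b$. For all large $\alpha<\nu$ there are $\xi,\xi'$ such that $c_\alpha\circ f_\xi=0$ and $c_\alpha\circ f_{\xi'}=1$ a.e.
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{cohen}. For $n>0$, let $e$ witness that $U_{i_n}$ is adapted, and put
\[
f'_\xi(\beta_1,\dots,\beta_{n-1})=e\big([\beta\mapsto f_\xi(\beta_1,\dots,\beta_{n-1},\beta)]\big).
\]
Since $e$ is at most two-to-one, no three of the $f'_\xi$ are equal a.e. So $\kappa$ of them are pairwise different. Only $\kappa$ functions of one variable are involved, and $\nu>\kappa$ is regular. Hence for all large $\alpha$ and all $\xi$, the a.e.\ values of $c_\alpha\circ f_\xi$ and $c_\alpha\circ f'_\xi$ agree. Now use induction.
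\end{proof}

\begin{lemma}\label{lower}
For every $X\in[\kappa]^\kappa$ in $W[G]$ and all large $\alpha<\nu$, $c_\alpha$ is not constant on $X$. Consequently $\rr\ge\nu$.
\end{lemma}

\begin{proof}
Let $\dot x_\xi$ name the $\xi$-th element of $X$, and fix $p\in\Q$. Let $Z$ be the preorder of sequences of $(i,\kappa)$-constraints, $0<i<\mu$, compared modulo the measures. A condition has \emph{type} $(t,z)$ if its stem is $t$ and its top constraints agree a.e.\ with those in $z$. Say that $(t,z)$ \emph{reads} $\xi$ if there are $q$ of type $(t,z)$, a finite $b$ above its last index, and a function $f$ such that
\[
q\cat(b,\vec\beta)\Vdash\dot x_\xi=f(\vec\beta)\quad\text{for $U_b$-a.e. }\vec\beta.
\]
This is open in $z$. By \eqref{Z} there are $z\in Z$ and $p^*\le^*p$, with top constraints given by $z$, such that for all $t$ and $\xi$, if $(t,z')$ reads $\xi$ for some $z'\le z$, then $(t,z)$ reads $\xi$.

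Fix a stem $t$. For each $\xi<\kappa$, apply Lemma \ref{prikry}(i) to a condition of type $(t,z)$ and the set of conditions deciding $\dot x_\xi$. Then add points at those of the resulting indices which lie below the last index of $t$. This yields a stem $t_\xi$ extending $t$, with the same last index, such that $(t_\xi,z)$ reads $\xi$. Let $q_\xi,b_\xi,f_\xi$ be witnesses.

Apart from the last L\'evy collapse, which is $\kappa$-Knaster, there are fewer than $\kappa$ possibilities for $t_\xi$. So there is $I\in[\kappa]^\kappa$ on which $b_\xi=b$ is constant, and the $t_\xi$ differ only in their last collapses, which are pairwise compatible. Suppose $\xi,\xi'\in I$ are distinct, and $q$ has stem $t$ and top constraints below $z$. Then $q,q_\xi,q_{\xi'}$ have a common extension $q^*$ with the same last index. For a.e.\ $\vec\beta$,
\begin{equation}\label{both}
q^*\cat(b,\vec\beta)\Vdash\dot x_\xi=f_\xi(\vec\beta)\text{ and }\dot x_{\xi'}=f_{\xi'}(\vec\beta).
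\end{equation}
In particular the $f_\xi$, $\xi\in I$, are pairwise different modulo $U_b$. Let $\alpha_t$ be the bound which Lemma \ref{iterate} gives for them.

Let $\alpha^*=\sup_t\alpha_t<\nu$. Given $\alpha\ge\alpha^*$ and $q\le p^*$ with stem $t$, choose $\xi,\xi'$ by Lemma \ref{iterate}. By \eqref{both}, some extension of $q$ forces $c_\alpha(\dot x_\xi)\ne c_\alpha(\dot x_{\xi'})$. So $p^*$ forces the first assertion.

Now take fewer than $\nu$ sets in $[\kappa]^\kappa$, and partition each into $\kappa$ pieces of size $\kappa$. Since $\nu$ is regular, a single $c_\alpha$ is nonconstant on all the pieces. Then $\{\xi<\kappa:c_\alpha(\xi)=1\}$ splits all the given sets.
\end{proof}

This proves Theorem \ref{main}(iii).

\subsection{Tree property}\label{s:tp}

We have $W[G]=V_1[G_\LL][G_\A][G]$. The forcing $\LL$ does not change $H(\lambda^+)$ over $V_1$. In $V_1[G_\LL]$ we have $\kappa^{<\kappa}=\kappa$ and $2^\kappa\ge\lambda$, so $\A$ is locally $\kappa$-centered by the Engelking--Kar{\l}owicz theorem \cite{EK}.

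Local $\kappa$-centeredness passes to two-step iterations. Given $\lambda$ conditions, extend each first coordinate to decide the class of the second coordinate, and then partition these extensions. By Lemma \ref{centered},
\begin{equation}\label{loc}
W[G]\text{ is a locally $\kappa$-centered extension of }V_1[G_\LL].
\end{equation}

So it suffices to find properties of $H(\lambda^+)$ which hold in $V_1$ and yield compactness after any such forcing. For later use we allow an extra factor $\E$, which is trivial in Theorem \ref{main}. Until the end of Subsection \ref{s:ap}, $V_1$ is the extension by $\E\times\M$, where
\begin{equation}\label{E}
\parbox{0.86\textwidth}{$\E\sub V_\lambda$ is $\kappa^+$-distributive, and for every inaccessible $\delta\in(\kappa,\lambda]$ it is $\delta$-Knaster and has $\E\cap V_\delta$ as a direct factor.}
\end{equation}
Let $N_\delta$ be the submodel given by $(\E\times\M)\cap V_\delta$.

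\begin{lemma}\label{reflect}
Let $\delta\in(\kappa,\lambda)$ be inaccessible in $V$.
\begin{enumerate}
\item[(i)] Every set of ordinals of size $\kappa$ in $V_1$ is covered by one in $V$. We have $\delta=\kappa^{++}$ in $N_\delta$, and $\cf(\delta)=\kappa^+$ in $V_1$.
\item[(ii)] No subset of $\delta$ in $V_1$ is fresh over $N_\delta$.
\item[(iii)] Stationary subsets of $\delta\cap\cof(\le\kappa)$ in $N_\delta$ remain stationary in $V_1$.
\end{enumerate}
Moreover, suppose a $\Pi^1_1$ sentence holds in $V_1$ of $(H(\lambda),\in,X)$. Then for some such $\delta$, the restriction of this structure to $H(\delta)^{N_\delta}$ is an elementary substructure, belongs to $N_\delta$, and satisfies the sentence there.
\end{lemma}

\begin{proof}
Since $\E$ adds no $\kappa$-sequences, Subsection \ref{s:mitchell} applies to $\M$ over the $\E$-extension. This gives (i).

Let $N'$ be the extension by $\E\times(\M\cap V_\delta)$. It is obtained from $N_\delta$ by the remaining factor of $\E$. The square of this factor is $\delta$-cc in $N_\delta$, because a finite product of $\delta$-Knaster posets is $\delta$-Knaster. Further, $V_1$ is contained in an extension of $N'$ by \eqref{quot}. Now (ii) follows from Fact \ref{facts}(ii) and (iii). For (iii), the successive steps are $\delta$-cc, $\kappa^+$-cc, $\kappa^+$-closed and $\kappa^+$-cc, and each preserves the stationary set.

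The forcing $\E\times\M\sub V_\lambda$ is $\lambda$-cc. So the statement that a condition forces the given sentence is $\Pi^1_1$ over $V_\lambda$, with predicates for the forcing and for a name of $X$. The last assertion follows by reflecting it to an elementary $V_\delta$, using weak compactness.
\end{proof}

Let the \emph{level} of a node $(\alpha,\xi)\in\lambda\times\kappa^+$ be $\alpha$. A \emph{system} is a sequence $\langle R_s:s<\kappa\rangle$ of transitive relations on $\lambda\times\kappa^+$, each strictly increasing in level, such that the $R_s$-predecessors of any node are linearly ordered by $R_s$. Consider the following statement.
\begin{itemize}
\item[$(\Sigma)$] For every system there are $\alpha_0<\lambda$ and a set $S$, with at most $\kappa$ nodes on each level, with this property: for each $\beta<\lambda$ there is a node $u$ of level $\ge\beta$ such that, for every $s$, all $R_s$-predecessors of $u$ with levels in $[\alpha_0,\beta)$ are in $S$.
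\end{itemize}

\begin{lemma}\label{sigma}
$(\Sigma)$ holds in $V_1$.
\end{lemma}

\begin{proof}
Being a counterexample is a $\Pi^1_1$ property. Reflect a counterexample to $\delta$ by Lemma \ref{reflect}, and let $b_s$ be the set of $R_s$-predecessors of $(\delta,0)$. Since $\cf(\delta)=\kappa^+$, a single $\alpha_0<\delta$ bounds the levels of all those $b_s$ which are bounded below $\delta$.

If $b_s$ is cofinal, then its proper initial segments are computed from $R_s$ and nodes of level $<\delta$. So they lie in $N_\delta$, and $b_s\in N_\delta$ by Lemma \ref{reflect}(ii). By Lemma \ref{reflect}(i), all the cofinal $b_s$ belong to a family of size $\kappa$ in $N_\delta$. We may assume that each member of the family has at most one node on each level. Let $S\in N_\delta$ be its union.

For $\beta<\delta$, the node $(\delta,0)$ has the property required in $(\Sigma)$. That property mentions only $\alpha_0$, $\beta$ and the part of $S$ below $\beta$, all of which lie in $H(\delta)^{N_\delta}$. By elementarity a node of level $<\delta$ has it too. So the reflected system is not a counterexample in $N_\delta$, a contradiction.
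\end{proof}

\begin{lemma}\label{tp}
If $(\Sigma)$ holds, then every locally $\kappa$-centered forcing forces $\TP(\lambda)$.
\end{lemma}

\begin{proof}
Let $\dot T$ name a $\lambda$-tree. Replacing it by $\kappa^+$ disjoint copies, we may assume its $\alpha$-th level is $\{\alpha\}\times\kappa^+$. There are proper filters $\mathcal F_s$, $s<\kappa$, on the Boolean completion such that every nonzero value $\bv{v<_{\dot T}u}$ belongs to one of them. Put $v\mathrel{R_s}u$ iff $\bv{v<_{\dot T}u}\in\mathcal F_s$. This is a system. Let $\alpha_0$ and $S$ be given by $(\Sigma)$.

In the extension, let $S'$ consist of the nodes in $S$ of level $\ge\alpha_0$ all of whose $T$-predecessors of level $\ge\alpha_0$ are in $S$. Whenever $v<_Tu$, we have $v\mathrel{R_s}u$ for some $s$. So $(\Sigma)$ shows that $S'$ has height $\lambda$. Its levels have size $\le\kappa$, and Fact \ref{facts}(i) gives a cofinal branch.
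\end{proof}

By \eqref{loc}, $\TP(\lambda)$ holds in $W[G]$.

\subsection{Stationary reflection}

In $V_1$, let $S\sub\lambda\cap\cof(\le\kappa)$ be stationary. By Lemma \ref{reflect} there is $\delta$ such that $S\cap\delta$ is stationary in $N_\delta$. It remains stationary in $V_1$, where $\cf(\delta)=\kappa^+$. So $\SR(\lambda)$ holds in $V_1$. By \eqref{loc} and Fact \ref{facts}(v), it holds in $W[G]$.

\subsection{Failure of approachability}\label{s:ap}

Suppose $\langle a_\alpha:\alpha<\lambda\rangle$ and a club $C$ witness $\AP(\lambda)$ in $V_1$. By Lemma \ref{reflect} there is $\delta\in C$ such that $a_\alpha\in N_\delta$ for all $\alpha<\delta$. A set approaching $\delta$ has order type $\kappa^+$, so it is fresh over $N_\delta$. This is impossible, and hence $\neg\AP(\lambda)$ holds in $V_1$.

The next lemma is due to Gitik and Krueger \cite{GK} for $\kappa$-centered forcings. We check the local version.

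\begin{lemma}\label{ap}
Locally $\kappa$-centered forcings preserve $\neg\AP(\lambda)$.
\end{lemma}

\begin{proof}
Suppose some condition forces $\AP(\lambda)$, and work below it. We have names $\dot a_\alpha$ for sets of size $\le\kappa$ and, by the chain condition, a ground model club $C$. For each $\delta\in C\cap\cof(\kappa^+)$ we have a name $\dot A_\delta$ for a set approaching $\delta$. Choose proper filters $\mathcal F_s$, $s<\kappa$, such that every nonzero value
\[
b(\delta,\eta,\alpha)=\bv{\eta\in\dot A_\delta\text{ and }\dot A_\delta\cap\eta=\dot a_\alpha}
\]
belongs to one of them. The sets $a^s_\alpha=\{\xi:\bv{\xi\in\dot a_\alpha}\in\mathcal F_s\}$ have size $\le\kappa$, again by the chain condition.

Given $\delta$, there is one $s$ such that for cofinally many $\eta<\delta$ some $\alpha<\delta$ has $b(\delta,\eta,\alpha)\in\mathcal F_s$. Then $A=\{\xi:\bv{\xi\in\dot A_\delta}\in\mathcal F_s\}$ is cofinal in $\delta$, and $A\cap\eta=a^s_\alpha$ for these $\eta$ and $\alpha$. In particular $A$ has order type $\kappa^+$. So an enumeration of all the sets $a^s_\alpha\cap\eta$ witnesses $\AP(\lambda)$ in the ground model.
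\end{proof}

Together with \eqref{loc}, this completes the proof of Theorem \ref{main}.

\subsection{The possible values at $\aleph_\omega$}

\begin{corollary}\label{omega}
Let $\alpha,\beta$ be countable ordinals. Consider the statement that $\aleph_\omega$ is strong limit, $\mathfrak u(\aleph_\omega)=\aleph_\alpha$, $2^{\aleph_\omega}=\aleph_\beta$, and $\TP$, $\SR$ and $\neg\AP$ hold at $\aleph_{\omega+2}$. Given the large cardinals of Theorem \ref{main} and $\GCH$, it can be forced without adding reals if and only if $\alpha,\beta$ are successor ordinals, $\omega<\alpha\le\beta$ and $\beta\ge\omega+2$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{main} with $\mu=\omega$. For necessity, K\"onig's theorem shows that $\beta$ is a successor, and Specker's theorem that $\beta\ge\omega+2$. It remains to recall why $\uu$ cannot have countable cofinality.

If it did, an ultrafilter with a base of size $\uu$ would be the union of a strictly increasing sequence of filters $\mathcal F_n$. Choose decreasing sets $A_n\in\mathcal F_{n+1}\setminus\mathcal F_n$. Then $A_n\setminus A_{n+1}$ meets every member of $\mathcal F_{n+1}$. So neither $\bigcup_{n\text{ even}}(A_n\setminus A_{n+1})$ nor its complement is in the ultrafilter, a contradiction.
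\end{proof}

\section{Weaker hypotheses}\label{s:hyper}

Recall that $\kappa$ is \emph{$H(\tau)$-hypermeasurable} if it is the critical point of some $j:V\to M$ with $j(\kappa)>\tau$, ${}^\kappa M\sub M$ and $H(\tau)\sub M$.

\begin{theorem}\label{hyper}
Assume $\GCH$. Let $\mu<\kappa$ be regular, let $\lambda$ be the least weakly compact cardinal above $\kappa$, and let $\chi=\lambda^{+\varepsilon}$, where $\varepsilon<\kappa$ is zero or a successor. If $\kappa$ is $H(\chi^+)$-hypermeasurable, then some generic extension satisfies clauses (i)--(iv) of Theorem \ref{main} with $\nu=\kappa^+$.
\end{theorem}

\begin{proof}
We follow Woodin's method for lifting embeddings (see \cite{Cum10}). The extra factor is prepared in advance, as in \cite{FHS}. Call the ground model $V_0$. We may assume that each element of $M$ has the form $j(f)(\xi)$ with $\dom(f)=\kappa$ and $\xi<\chi^+$. Let $U_0$ be the normal measure derived from $j$, with ultrapower map $j_0$ and factor map $k$.

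\smallskip\noindent\emph{The preparation.}
For measurable $\beta\in(\mu+\varepsilon,\kappa]$, let $\lambda_\beta$ be the least weakly compact cardinal above $\beta$, and let $\chi_\beta=\lambda_\beta^{+\varepsilon}$. Let $P(\beta)$ be the poset of partial functions from $\chi_\beta$ to $V_\beta$ of size $<\beta$. Let $E(\beta)$ be the lottery sum of the ultrapowers of $P(\beta)$ by all normal measures on $\beta$; it is $\beta^+$-closed.

Let $\R$ be the Easton product of the $E(\beta)$ for $\beta<\kappa$, followed by the Easton iteration of $\M(\beta,\lambda_\beta)\times\Add(\beta,\chi_\beta)$ at the same $\beta$. It is $\kappa$-cc and has size $\kappa$. Put $\E=j_0(P(\kappa))$ and
\[
V=V_0[G_\R],\qquad V_1=V[G_\E\times G_\M],\qquad W=V_1[G_\A],
\]
where $\M=\M(\kappa,\lambda)$ and $\A=\Add(\kappa,\chi)$ are computed in $V$. Let $c:\chi\to2$ combine $G_\A$ with the Cohen part of $G_\M$. By Easton's lemma, $\E$ is $\kappa^+$-distributive in $V$, and $W$ is a $\kappa^+$-distributive extension of $V[c]$.

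\smallskip\noindent\emph{Compactness in $V_1$.}
For $y\sub\chi$ in $V_0$, the poset $\E\res y=j_0(P(\kappa)\res y)$ is a direct factor of $\E$, and up to isomorphism it depends only on $|y|$. Every condition lies in some $\E\res y$ with $|y|=\kappa$. A $\Delta$-system argument shows that $\E$ is $\delta$-Knaster for all inaccessible $\delta>\kappa$, and the small forcing $\R$ preserves this. So $\E\res\lambda$ satisfies \eqref{E}.

Every subset of $\lambda$ in $V_1$ lies in an extension of $V$ by $(\E\res y)\times\M$ with $|y|=\lambda$. In these submodels $(\Sigma)$, $\SR(\lambda)$ and $\neg\AP(\lambda)$ hold by Subsections \ref{s:tp}--\ref{s:ap}. A witness to $(\Sigma)$ is upward absolute. A failure of either of the other two principles, together with all the clubs or approaching sets which witness it, would lie in such a submodel. Hence all three hold in $V_1$.

\smallskip\noindent\emph{Lifting $j$.}
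At $\kappa$ in $j(\R)$, choose $U_0$ in the lottery and use $G_\E$, $G_\M$ and $G_\A$. There remain the tail of the product and the tail of the iteration. Both are $(\chi^{++})^M$-closed in the models where they are defined. Their dense open sets are given, directly or through names, by sets $j(f)(\xi)$ with $f:\kappa\to V_{\kappa+1}$ in $V_0$ and $\xi<\chi^+$. For each of the $\kappa^+$ functions $f$, intersect these dense open sets over all $\xi$.

The model $M$ is closed under $\kappa$-sequences in $V_0$, so we can build a generic for the first tail in $V_0$ in $\kappa^+$ steps. The model over which the second tail is defined is closed under $\kappa$-sequences in $W$, since these have $\kappa^+$-cc names. So we can build a generic for the second tail in $W$. This gives $j:V\to M_1=M[j(G_\R)]$ with $H(\chi^+)^W\sub M_1$.

Next, $k[G_\E]$ generates an $M$-generic filter for $j(P(\kappa))$. Indeed, let $\delta_0=j_0(\beta\mapsto\chi_\beta^+)(\kappa)<j_0(\kappa)$. Given a dense open set $j(f)(\xi)$, intersect those $j_0(f)(\zeta)$, $\zeta<\delta_0$, which are dense open. The $k$-image of this intersection is contained in $j(f)(\xi)$. By Fact \ref{facts}(iv), the filter is mutually generic with $j(G_\R)$.

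Identify $V_\kappa$ with the Boolean completion of $\R$. Since $\R$ is $\kappa$-cc, $P(\kappa)$ is then dense among the $\R$-names for conditions in $\Add(\kappa,\chi)$. So evaluating our filter by $j(G_\R)$ gives an $M_1$-generic function $c^*:j(\chi)\to2$.

The domain of each condition in $M_1$ meets $j[\chi]$ in at most $\kappa$ points. By Woodin's surgery argument \cite{Cum10}, $c^*$ stays generic when we alter it so that $c^*\circ j=c$. Given $\xi<\chi^+$, we may also alter it on $[\kappa,\kappa+\xi]$ so that its first value $1$ from $\kappa$ on is at $\kappa+\xi$. Now $j$ lifts to $V[c]$. Since $W$ is a $\kappa^+$-distributive extension of $V[c]$, the image of the remaining generic generates a generic, and we get $j^*:W\to M^*$, definable in $W$. The models $M^*$ and $M_1$ agree below rank $j(\kappa)$, and $\xi=j^*(h)(\kappa)$ for some $h\in W$.

Let $U$ be the normal measure derived from $j^*$. Then $U\in H(\chi^+)^W\sub M^*$, so $\kappa$ is a limit of measurables in $W$. Any given $x\sub V_{\kappa+1}$ in $W$ has a name $j(f)(\xi)\in H(\chi^+)^{V_0}$, and the generic evaluating this name is read off from $j(G_\R)$ and $\kappa$. If we use this $\xi$ above, then $x\in\Ult(W,U)$.

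\smallskip\noindent\emph{Good pairs.}
For $f:\kappa\to V_\kappa$ in $V$, let $D^f_\beta$ consist of those $s\in S(\beta)$ which extend a member of $f(\zeta)$ for every $\zeta<(2^\beta)^+$ such that $f(\zeta)$ is a maximal antichain of $S(\beta)$. This set is dense open by $\rho_\beta$-closure.

Let $D=\langle D_\beta\rangle\in W$ be any sequence of dense open sets. Then $j^*(D)(\kappa)$ contains a maximal antichain of rank $<j(\kappa)$, which is $j(f)(\zeta)$ for some such $f$ and some $\zeta<\chi^+$. Hence $D^f_\beta\sub D_\beta$ a.e. There are only $\kappa^+$ functions $f$, and $\prod_\beta S(\beta)/U$ is $\kappa^+$-closed. So $U$ belongs to a good pair of length $\kappa^+$.

\smallskip
We have proved Lemma \ref{measures} for $\nu=\kappa^+$, except for adaptedness. That property was used only for $\rr\ge\nu$, which is now automatic. As before, $V$ satisfies $\GCH$ from $\kappa$ on, and $W$ is a $\lambda$-cc extension of $V$ with no new $<\kappa$-sequences and with $2^\kappa=\chi$. So the rest of Section \ref{s:main} applies unchanged.
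\end{proof}

\section{The tree property at $\kappa^+$}\label{s:first}

The method of Lemma \ref{measures} also applies to supercompactness measures. Let $\kappa=\sigma_0<\sigma_1<\dots$ be supercompact, with $\kappa$ Laver-indestructible and $\GCH$ from $\kappa$ on. Put $\sigma=\sup_n\sigma_n$, $\nu=\sigma^+$ and $\chi=\sigma^{++}$, and let $W$ be the extension of $V$ by $\Add(\kappa,\chi)$.

For a normal fine measure $U\in W$ on $\mathcal P_\kappa(\nu)$, let $U_n$ be its projection to $\mathcal P_\kappa(\sigma_n)$, and let $\mathbb P_U$ be the diagonal Prikry forcing of \cite{GSh}. A condition consists of a stem $\langle x_0,\dots,x_{n-1}\rangle$ and sets $B_m\in U_m$ for $m\ge n$. Here $x_m\in\mathcal P_\kappa(\sigma_m)$, $x_m\sub x_{m+1}$ and $|x_m|<x_{m+1}\cap\kappa$. This forcing has the Prikry property, its direct extension ordering is $\kappa$-closed, and measure one sets indexed by stems have diagonal intersections.

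\begin{Fact}[Neeman \cite{Nee}]\label{neeman}
For any such $U$, $\mathbb P_U$ forces over $W$ that $\kappa$ is a strong limit cardinal of cofinality $\omega$, $\kappa^+=\nu$, $2^\kappa=\kappa^{++}$, and the tree property holds at $\kappa^+$.
\end{Fact}

\begin{theorem}\label{first}
For a suitable $U$, $\mathbb P_U$ also forces $\uu=\kappa^+$.
\end{theorem}

\begin{proof}
Present $\Add(\kappa,\chi)$ as the product $\A$ of Section \ref{s:measures}. Take $j:V\to N_1$ as in Lemma \ref{measures}, with $V$ in place of $V_1$. The measure $\WW^*=j(\WW)(\kappa)$ lives on a measurable cardinal of $N_1$ above $(2^\kappa)^{N_1}=\chi$. So it is closed under intersections of $\chi$-sequences from $W$.

Build master conditions $p_\alpha$, $\alpha<\nu$, as before. At stage $\alpha$, decide $j(\dot f)(j[\sigma_n])$ for all $n$ and all nice $\A\res\alpha$-names for functions from $\mathcal P_\kappa(\sigma_n)$ to $V_\kappa$. Let $s_\alpha\in\WW^*$ be the intersection of the earlier $s_{\alpha'}$ and of all decided values which lie in $\WW^*$. Add the image of the generic for $\A_\alpha$, and put $j(\dot h_\alpha)(\kappa)=s_\alpha$. At the end, extend the union of these conditions to decide ``$j[\nu]\in j(\dot X)$'' for each of the $\chi$ nice names for subsets of $\mathcal P_\kappa(\nu)$. This defines $U\in W$.

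Write $\beta_x=x\cap\kappa$. For each $n$ the following hold.
\begin{enumerate}
\item[(a)] For $U_n$-a.e.\ $x$ we have $2^{|x|}<\theta_{\beta_x}$.
\item[(b)] If $\alpha<\alpha'$, then $h_{\alpha'}(\beta_x)\sub h_\alpha(\beta_x)$, and both sets are in $\WW_{\beta_x}$, for $U_n$-a.e.\ $x$.
\item[(c)] If $f(x)\in\WW_{\beta_x}$ for $U_n$-a.e.\ $x$, then for all large $\alpha<\nu$ we have $h_\alpha(\beta_x)\sub f(x)$ for $U_n$-a.e.\ $x$.
\end{enumerate}
Clause (c) uses $\sigma_n<\nu$, which puts $f$ in some $V[G_\A\res\alpha]$.

Let $\dot Y$ name a subset of $\kappa$. For each stem $t$ with last entry $x$, some condition with stem $t$ decides $\dot Y\cap\theta_{\beta_x}$, say as $Y_t$. At most $2^{|x|}$ stems end in $x$. So by (a), for $U_n$-a.e.\ $x$ there is $f_n(x)\in\WW_{\beta_x}$ which is contained in or disjoint from each of the corresponding sets $Y_t$. By (c), one $\alpha<\nu$ works for all the $f_n$.

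Let $\langle x_n:n<\omega\rangle$ be the generic sequence. By diagonal intersection, every condition has a direct extension forcing that, for all large $n$, $h_\alpha(\beta_{x_n})$ is contained in or disjoint from $\dot Y$. Let $E$ be a nonprincipal ultrafilter on $\omega$. By (b), the sets $\kappa\cap\bigcup_{n\in I}h_\alpha(\beta_{x_n})$, for $I\in E$ and $\alpha<\nu$, form a base of a uniform ultrafilter on $\kappa$. It has size at most $\nu=\kappa^+$.
\end{proof}

\section{Open questions}\label{s:open}

Our measures are built along a well-ordered chain, and so they give only regular values of $\uu$. By Corollary \ref{omega} nothing is lost at $\aleph_\omega$ below $\aleph_{\omega_1}$, but in general we do not know the answer to the following.

\begin{question}
Can $\uu$ be singular for a strong limit singular $\kappa$, with compactness at $\kappa^{++}$?
\end{question}

The good pairs in Section \ref{s:hyper} have length $\kappa^+$ because $M$ is generated by few functions. For longer ones we used supercompactness.

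\begin{question}
Can Theorem \ref{main} for $\nu>\kappa^+$ be proved from a hypermeasurable cardinal? What is its exact consistency strength?
\end{question}

Finally, Theorems \ref{main} and \ref{first} use different models.

\begin{question}
Is $\uu=\kappa^+$ consistent with the tree property at both $\kappa^+$ and $\kappa^{++}$, for a strong limit singular $\kappa$?
\end{question}

\end{document}
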